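# A Baire category proof of Bilokopytov's theorem on disjointly non-singular operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov proved that a disjointly non-singular (DNS) operator on an order continuous Banach lattice is uniformly DNS and complements the unbounded norm topology. We prove this as a uniform boundedness principle, by applying Baire's theorem to the space of disjoint sequences. No Kadec–Pełczyński disjointification is needed. A short example on $\ell_\infty$ shows that order continuity cannot be dropped.

## 1. The theorem and its known proofs

Throughout, $F$ is a real Banach lattice, $E$ is a Banach space, and $T\in\mathcal L(F,E)$.

A sequence $(d_n)$ is *disjoint* if $|d_n|\wedge|d_k|=0$ for $n\ne k$. A net $(x_\alpha)$ is *$T$-null* if $\|Tx_\alpha\|\to0$. It is *un-null* if $\||x_\alpha|\wedge h\|\to0$ for every $h\in F_+$. In the *unbounded norm topology* (un-topology), $x_\alpha\to x$ means that $(x_\alpha-x)$ is un-null. The lattice $F$ is *order continuous* if every net decreasing to $0$ is norm null.

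An operator is *strictly singular* if it is bounded below on no infinite-dimensional subspace. The operator $T$ is *DNS* if it is not strictly singular on the closed span of any disjoint sequence of non-zero vectors.

**Theorem** (Bilokopytov [2]). *Let $F$ be order continuous. The following are equivalent.*

- **(i)** *$T$ is DNS.*
- **(ii)** *$T$ is strictly DNS: there is $\delta>0$ such that $\liminf\|Td_n\|>\delta$ for every normalized disjoint sequence $(d_n)$.*
- **(iii)** *No normalized un-null sequence is $T$-null.*
- **(iii′)** *No normalized un-null net is $T$-null.*
- **(iv)** *There are $\varepsilon,\delta>0$ and $h\in F_+$ such that $\|Tx\|\ge\delta$ whenever $\|x\|=1$ and $\||x|\wedge h\|<\varepsilon$.*
- **(v)** *$T$ complements the un-topology: the norm topology is the weakest topology that contains the un-topology and makes $T$ continuous.*

*Consequently, the DNS operators form an open subset of $\mathcal L(F,E)$.*

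This is Theorem 5.7 of the January 2021 preprint of [2], together with the consequences stated in its abstract.

### Previous work

DNS operators were introduced by González, Martínez-Abejón and Martinón [6]. They proved (i)⇔(ii) and openness for $L_p$, $1<p<\infty$, following the study of $L_1$ in [5]. Using semi-Fredholm operators and compact perturbations, they also showed that in every Banach lattice (i) is equivalent to

> **(D)** No normalized disjoint sequence is $T$-null.

The shortest proof of the Theorem known to me is Bilokopytov's later one [3, Theorem 4.8]. That result also extends a characterization by finite disjoint families from [7], which is not our subject here.

The main difficulty is (D)⇒(iv). Both [2] and [3] handle it in two steps.

1. A general result on complementary topologies turns the failure of (iv) into a normalized net that is both un-null and $T$-null.
2. A Kadec–Pełczyński theorem for nets, due to Deng, O'Brien and Troitsky [4, Theorem 3.2], extracts an almost disjoint sequence. Its proof recursively selects vectors with summably small overlaps, subtracts an infinite series of overlaps from each vector, and then restores the signs. Both papers invoke a modification of that proof to keep the sequence $T$-null.

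An alternative in [2] uses the unmodified extraction theorem together with the Fréchet–Urysohn property of the un-topology.

### What is new

The Proposition in Section 2 replaces both steps by one direct argument. It involves no selection from a net, no series of overlaps and no almost disjoint sequences. It tests a single explicit, finitely supported sequence, and it yields an inequality from which (iv) and (v) can be read off.

Section 3 completes the proof. It includes short proofs of the two known facts that the earlier arguments also need. Thus, beyond elementary properties of normed spaces and lattices, the only result we quote is Baire's theorem: *if a non-empty completely metrizable space is a countable union of closed sets, then one of them has an interior point.*

The use of Baire's theorem is modelled on the classical proof of the Banach–Steinhaus theorem [1]. The truncation used below is standard; see for example the proof of [3, Proposition 3.1]. To my knowledge, the application to the space of disjoint sequences is new, as is the example in Section 4. That example is not needed for the Theorem.

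## 2. The main step

For $x\in F$ and $u\in F_+$, shrink $x$ towards zero by $u$:
$$x\ominus u=(x^+-u)^+-(x^--u)^+ .$$
Then $x-(x\ominus u)=x^+\wedge u-x^-\wedge u$. Both right-hand sides are differences of two disjoint positive vectors, and the modulus of such a difference is the supremum of the two vectors. Hence
$$|x\ominus u|=(|x|-u)^+,\qquad |x-(x\ominus u)|=|x|\wedge u. \tag{1}$$

**Proposition.** *Let $F$ be any Banach lattice and let $T$ satisfy* (D). *Then there are $h\in F_+$ and $C,\varepsilon>0$ such that*
$$\|x\|\le C\big(\|Tx\|+\||x|\wedge h\|\big)\quad\text{whenever }\ \||x|\wedge h\|<\varepsilon. \tag{2}$$

*Proof.* Let $\mathcal D$ be the set of all disjoint sequences in $F$, with zero terms allowed. The lattice operations are continuous, so $\mathcal D$ is closed in the product $F^{\mathbb N}$ and is therefore completely metrizable. The closed sets
$$\mathcal D_m=\{d\in\mathcal D:\ \|d_n\|\le m\|Td_n\|\ \text{ for all } n\ge m\},\qquad m\in\mathbb N,$$
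cover $\mathcal D$. Indeed, a sequence outside all of them has a subsequence with $\|d_{n_k}\|>k\|Td_{n_k}\|$, and normalizing it contradicts (D).

By Baire's theorem, some $\mathcal D_m$ has an interior point $a$ in $\mathcal D$. So there are $N\ge m$ and $\varepsilon>0$ such that $\mathcal D_m$ contains every $d\in\mathcal D$ with $\|d_n-a_n\|<\varepsilon$ for all $n\le N$. Put $h=|a_1|+\dots+|a_N|$.

Given $x\in F$ with $r:=\||x|\wedge h\|<\varepsilon$, consider
$$d=\big(a_1\ominus|x|,\ \dots,\ a_N\ominus|x|,\ \ x\ominus h,\ \ 0,\ 0,\ \dots\big).$$
By (1), for $n\le N$ we have
$$|d_n|\le|a_n|,\qquad |d_n|\le(h-|x|)^+,\qquad \|d_n-a_n\|=\||a_n|\wedge|x|\|<\varepsilon .$$
The first inequality shows that $d_1,\dots,d_N$ are pairwise disjoint. The second shows that they are disjoint from $y:=x\ominus h$, because $|y|=(|x|-h)^+$. The third then gives $d\in\mathcal D_m$.

Since $y=d_{N+1}$, we obtain $\|y\|\le m\|Ty\|$. By (1), $\|x-y\|=r$. Therefore
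$$\|x\|\le m\|Ty\|+r\le m\|Tx\|+(1+m\|T\|)\,r .$$
This is (2) with $C=\max\{m,\,1+m\|T\|\}$. ∎

## 3. Proof of the Theorem

We first prove the two known facts.

**Fact A** ([6, Theorem 2.8]). *In every Banach lattice,* (i)⇔(D).

*Proof.* If (D) fails, there is a normalized disjoint sequence with $\|Td_n\|\le2^{-n}$. Let $G_k$ be the closed span of $\{d_n:n>k\}$. Disjointness gives $|c_n|\le\|\sum_j c_jd_j\|$ for finite sums, so $\|T|_{G_k}\|\le2^{-k}$. Each $G_k$ has finite codimension in $G_0$, so it meets every infinite-dimensional subspace of $G_0$ non-trivially. Hence $T|_{G_0}$ is strictly singular.

Conversely, suppose $T$ is strictly singular on the closed span of a disjoint sequence $(d_n)$ of non-zero vectors. Then $T$ is not bounded below on the linear span of any tail of $(d_n)$. So there are unit vectors $b_k$, in the spans of successive finite blocks of $(d_n)$, with $\|Tb_k\|<1/k$. They are disjoint, so (D) fails. ∎

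**Fact B** (standard; see [8, Theorem 2.4.2]). *If $F$ is order continuous, every disjoint sequence $(d_n)$ is un-null.*

*Proof.* Fix $h\in F_+$, and put $u_n=|d_n|\wedge h$ and $s_n=u_1+\dots+u_n$. By disjointness, $h$ belongs to the set $U$ of upper bounds of $(s_n)$. The set $A=\{v-s_n:v\in U,\ n\in\mathbb N\}\subset F_+$ is directed downwards. If $w$ is a lower bound of $A$, then $U-w\subset U$. Hence $h-kw\ge0$ for all $k$, and so $w\le0$.

Thus $\inf A=0$, and by order continuity $A$ has elements $v-s_n$ of arbitrarily small norm. Since $0\le u_k\le v-s_n$ for $k>n$, we get $\|u_k\|\to0$. ∎

**Proof of the Theorem.** By Fact A we may replace (i) by (D).

Assume (D), so that (2) holds. Decreasing $\varepsilon$ to at most $1/(2C)$ gives (iv) with $\delta=1/(2C)$. Inequality (2) also shows that a net which is both un-null and $T$-null is norm null. Conversely, a norm null net is clearly un-null and $T$-null. So the two topologies in (v) have the same convergent nets, which proves (v).

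Each of (iv) and (v) immediately implies (iii′), and (iii′) implies (iii). Fact B gives (iii)⇒(D). It also gives (iv)⇒(ii), with $\delta/2$ in place of $\delta$. Finally, (ii)⇒(D) is trivial. So all the conditions are equivalent.

For openness, let $\delta$ be as in (ii) and let $\|S-T\|<\delta$. Every normalized disjoint sequence satisfies $\liminf\|Sd_n\|>\delta-\|S-T\|>0$, so $S$ is DNS. ∎

## 4. Order continuity cannot be dropped

Questions 1(b) and 3 in the arXiv version of [6] ask whether, on an arbitrary Banach lattice, the DNS operators form an open set, and whether every DNS operator is strictly DNS. Both answers are negative.

**Example.** *There is a DNS operator $T:\ell_\infty\to\ell_\infty$ that is not strictly DNS and is a norm limit of operators that are not DNS.*

*Proof.* Partition $\mathbb N$ into infinite sets $I_1,I_2,\dots$, and let $P$ be the set of two-element subsets of $\mathbb N$. For $\{i,j\}\in P$, put $w_{ij}=1/k$ if $i$ and $j$ both lie in $I_k$, and $w_{ij}=1$ if they lie in different parts. The spaces $F=\ell_\infty(\mathbb N)\oplus_\infty\ell_\infty(P)$ and $E=\ell_\infty(P)$ are lattice isometric to $\ell_\infty$. Define $T\in\mathcal L(F,E)$ by
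$$T(x,y)\{i,j\}=y\{i,j\}-w_{ij}\big(x(i)+x(j)\big).$$

*$T$ is DNS.* Suppose that $f_n=(x_n,y_n)$ is normalized, disjoint and $T$-null. We have
$$1=\max\{\|x_n\|,\|y_n\|\}\le\|Tf_n\|+2\|x_n\|.$$
After discarding finitely many terms, we can therefore choose $i_n$ with $|x_n(i_n)|>1/3$. By disjointness, $x_n(i_l)=0$ for $l\ne n$. In particular, the $i_n$ are distinct.

Pass to a subsequence for which the $i_n$ lie all in one part or all in different parts. Then $w_{i_ni_l}$ equals a constant $c>0$ for $n\ne l$. For such $n$ and $l$, one of $y_n,y_l$ vanishes at $\{i_n,i_l\}$. Evaluating at this pair gives $\max\{\|Tf_n\|,\|Tf_l\|\}>c/3$, which contradicts $Tf_n\to0$. So (D) holds, and $T$ is DNS by Fact A.

*Approximation.* Define $T_k$ by the same formula as $T$, but with weight $0$ on the pairs contained in $I_k$. Then $\|T-T_k\|\le2/k$. For $i\in I_k$ put
$$P_i=\{\{i,j\}:j\notin I_k\},\qquad g_i=(\mathbf 1_{\{i\}},\mathbf 1_{P_i}).$$
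The vectors $g_i$, $i\in I_k$, are normalized and disjoint, and $T_kg_i=0$. Hence no $T_k$ is DNS, although $T_k\to T$. Moreover, $\|Tg_i\|=1/k$ for all $i\in I_k$. Since $k$ is arbitrary, $T$ is not strictly DNS. ∎
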